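\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{assumption}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\N{\mathbb{N}}
\def\mer{\mathcal{M}{\it er}}
\def\GL{\mathrm{GL}}
\def\kb{\overline{k}}
\def\by{\mathbf{y}}

\begin{document}
\title[Differential transcendence for elliptic difference equations]{Differential transcendence criteria for elliptic difference equations of any order \& applications to quadrant walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all differentially algebraic meromorphic solutions of linear difference equations of any order with elliptic coefficients and a non-torsion step: they are built from theta functions, exponentials and periodic functions. A solution which shares a period with the coefficients is differentially transcendental if and only if, like the Gamma function, it has a one-sided progression of poles. We also prove that solutions for independent steps are differentially independent. We apply these results to the elliptic hypergeometric equation, and to weighted quadrant walks with arbitrary matrix-valued boundary rules. For every such rule, the generating functions from all starting points are differentially algebraic if and only if the group of the walk is finite.
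\end{abstract}

\maketitle

\section*{Introduction}

Fix a lattice $\Lambda=\Z\omega_1+\Z\omega_2\subset\C$ and a step $h\in\C^*$, and consider an \emph{elliptic difference equation}
\begin{equation}\label{eq:main}
a_n(\omega)f(\omega+nh)+\cdots+a_1(\omega)f(\omega+h)+a_0(\omega)f(\omega)=0,
\end{equation}
whose coefficients are $\Lambda$-elliptic functions, not all zero. Unless otherwise stated, $h$ is \emph{non-torsion}, meaning that $h\Z\cap\Lambda=\{0\}$.

A function is \emph{differentially algebraic} over a differential field if it satisfies a nontrivial polynomial differential equation with coefficients in that field. Otherwise it is \emph{differentially transcendental}. When no field is named we mean $\C$; allowing rational or elliptic coefficients gives the same notion. This paper answers the following question: which meromorphic solutions of \eqref{eq:main} are differentially algebraic?

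\subsection*{Motivations to consider equations of arbitrary order}
First, Dreyfus and Raschel \cite{DR} showed that the series counting weighted small step walks in the quadrant continue to $\omega_1$-periodic meromorphic solutions of $f(\omega+h)-f(\omega)=b(\omega)$, with $b$ elliptic. Their transcendence criteria depend on this special shape. If the walker carries an internal state which may change on the axes, one gets a system of arbitrary size instead. Second, the equations of elliptic hypergeometric theory are of the form \eqref{eq:main} with $n\geq2$. Third, an automorphism of infinite order of a compact Riemann surface is a shift of the projective line, a dilation of it, or a non-torsion translation of an elliptic curve. To our knowledge, the last case is the only one in which no theorem valid in every order was available.

\subsection*{Literature}
The classification of quadrant walks grew out of \cite{FIM,BMM}. Kurkova and Raschel \cite{KR} proved nonholonomy by following poles from sheet to sheet. Bernardi, Bousquet-M\'elou and Raschel \cite{BBMR} found nonholonomic models which are differentially algebraic. Dreyfus, Hardouin, Roques and Singer \cite{DHRS} obtained differential transcendence from the Galois theory of \cite{HS08}. Weighted models are treated in \cite{DR,HS21,DEPR}, and scalar boundary weights in \cite{BOR}. The difference equations behind these works are inhomogeneous equations of order one.

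For shift, dilation and Mahler equations with rational coefficients, Adamczewski, Dreyfus and Hardouin \cite{ADH} proved that a series solution either lies in the base field or is differentially transcendental. Dreyfus \cite{Dre} treated meromorphic solutions in the shift case. Algebraic independence of solutions for two independent operators was proved in \cite{ADHW}.

On elliptic curves, de Shalit, Hardouin and Roques \cite{dSHR} settled the case of the isogeny $\omega\mapsto q\omega$. For translations, Arreche, Dreyfus and Roques \cite{ADR} gave sufficient conditions in order two. They deduced that the elliptic hypergeometric function is differentially transcendental when its parameters satisfy no multiplicative relation beyond the imposed ones.

\subsection*{Main results}
Our \emph{first contribution} is the answer to the question above (Theorem~\ref{thm:general}). It is simplest in the situation met in applications, where $f$ is $\omega_1$-periodic and $h\notin\R\omega_1$. By Theorem~\ref{thm:periodic}, the following are then equivalent:
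\begin{itemize}
\item $f$ is differentially algebraic;
\item $f$ is a finite sum of products $g\widetilde g$, where $g$ is built from theta functions for the periods $(\omega_1,\omega_2)$, and $\widetilde g$ from theta functions for the periods $(\omega_1,h)$;
\item no progression $a+h\Z$ carries infinitely many poles of $f$ in one direction and finitely many in the other.
\end{itemize}
If $h$ is torsion, every such $f$ is differentially algebraic (Proposition~\ref{prop:torsion}).

Our \emph{second contribution} is the tool behind the first one, a H\"older theorem for a large class of coefficient fields (Theorem~\ref{thm:holder}). It says that a true singularity on one progression $a+h\Z$ makes $f$ differentially transcendental over all solutions which are not singular there. Its proof is self-contained. Unlike that of \cite{ADH}, it uses neither the classification of differential algebraic groups nor an induction on the order. It also gives an elliptic analogue of \cite{ADHW}, for any number of functions together with all their derivatives (Corollary~\ref{cor:indep}).

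Our \emph{third contribution} consists of two applications. Theorem~\ref{thm:hyper} replaces the genericity hypothesis of \cite{ADR} by an explicit nonresonance condition. Theorem~\ref{thm:walks} deals with quadrant walks under arbitrary matrix-valued boundary rules. As in \cite{DR}, it concerns the two space variables, the length variable being fixed.

\subsection*{Structure of the paper}
\begin{itemize}
\item Section~\ref{sec:orbits}: connection matrices and singular orbits.
\item Section~\ref{sec:holder}: a singular orbit forces differential transcendence.
\item Section~\ref{sec:elliptic}: the classification for elliptic coefficients, and its consequences.
\item Section~\ref{sec:walks}: analytic continuation and nature of the series counting walks.
\end{itemize}

\section{Singular orbits of a difference equation}\label{sec:orbits}

\subsection{Fields of coefficients}
Let $\mer(\C)$ be the field of meromorphic functions on $\C$, with the derivation $\partial=d/d\omega$ and the automorphism $\sigma f(\omega)=f(\omega+h)$. Let $C_h$ be the subfield of $h$-periodic functions. An \emph{orbit} is a set $a+h\Z$. In Sections~\ref{sec:orbits} and~\ref{sec:holder}, $h$ is any nonzero complex number and $K$ is any field as follows.

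\begin{assumption}\label{ass}
The field $K\subset\mer(\C)$ is a finitely generated differential field over $\C$, and $\sigma(K)=K$. Every nonzero element of $K$ has finitely many zeros on each orbit.
\end{assumption}

Elements of $K$ then also have finitely many poles on each orbit. If $g\in K$ is fixed by $\sigma$, then $g$ is constant, because $g-g(a)$ vanishes on $a+h\Z$. The assumption persists when $h$ is replaced by a nonzero integer multiple.

It holds for the field of $\Lambda$-elliptic functions when $h$ is non-torsion. By the Skolem--Mahler--Lech theorem, it also holds for $\C(\omega,e^{\lambda_1\omega},\ldots,e^{\lambda_r\omega})$ when the $e^{\lambda_jh}$ are multiplicatively independent.

\subsection{Connection matrices}
We call $f\in\mer(\C)$ a \emph{solution over $K$} if it satisfies a nontrivial equation \eqref{eq:main} with coefficients in $K$. Let $f\neq0$, and let $n$ be the least order of such an equation. The entries of the column vector $\by=(f,\sigma f,\ldots,\sigma^{n-1}f)^{\top}$ are linearly independent over $K$, and so are those of $\sigma\by$. Hence
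\begin{equation}\label{eq:system}
\sigma\by=A\by
\end{equation}
for a companion matrix $A\in\GL_n(K)$. We call \eqref{eq:system} the \emph{minimal system} of $f$. Its \emph{connection matrices} on the orbit $a+h\Z$ are
\begin{equation*}
\Gamma_N(u)=A(a+(N-1)h+u)\cdots A(a-(N-1)h+u)\,A(a-Nh+u)\in\GL_n\bigl(\C((u))\bigr).
\end{equation*}
They satisfy
\begin{equation}\label{eq:connect}
\by(a+Nh+u)=\Gamma_N(u)\,\by(a-Nh+u).
\end{equation}
The matrices $A^{\pm1}$ are holomorphic at all but finitely many points of the orbit. So the following condition depends neither on the large integer $N$ nor on the base point $a$.

\begin{defi}
The orbit $a+h\Z$ is \emph{apparent} for $f$ if $\Gamma_N\in\GL_n(\C[[u]])$ for large $N$. Otherwise it is \emph{singular} for $f$.
\end{defi}

These notions go back to Birkhoff; see \cite{vH} for rational and \cite{Kri} for elliptic coefficients. We say that $f$ has a \emph{one-sided progression of poles} on $a+h\Z$ if it has infinitely many poles on one of the sets $a+h\N$ and $a-h\N$, and finitely many on the other.

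\begin{lemma}\label{lem:poles}
An orbit on which a solution $f$ has a one-sided progression of poles is singular for $f$.
\end{lemma}

\begin{proof}
Suppose that the orbit is apparent. By \eqref{eq:connect}, for large $N$ the vector $\by$ is holomorphic at $a+Nh$ if and only if it is holomorphic at $a-Nh$.
\end{proof}

\section{A sufficient condition for differential transcendence}\label{sec:holder}

\begin{theo}\label{thm:holder}
Let $K$ satisfy Assumption~\ref{ass}, and let $f,g_1,\ldots,g_m$ be nonzero solutions over $K$, with $m\geq0$. Assume that some orbit is singular for $f$ and apparent for every $g_i$. Then $f$ is differentially transcendental over the differential field generated by $K$, $C_h$ and $g_1,\ldots,g_m$.
\end{theo}

Two comments come before the proof.

\smallskip
$\bullet$ By Lemma~\ref{lem:poles}, a solution with a one-sided progression of poles is differentially transcendental, whatever the order of its equation. For the Gamma function this is H\"older's theorem.

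\smallskip
$\bullet$ It is known that connection matrices provide points of the Galois group, see \cite{Eti,vdPS}. We add the following observation. The group is defined over the $\sigma$-constants, so the logarithmic derivative in $u$ of such a point is a tangent vector to it. If $f$ is differentially algebraic, this tangent vector solves a linear differential equation which is regular at $u=0$, so it has no pole.

\subsection{Background of differential algebra}
Rings are commutative $\Q$-algebras. We write $\mathcal B\{\cdot\}$ and $F\langle\cdot\rangle$ for generated differential rings and fields. A \emph{differential morphism} is a ring morphism commuting with the derivations. We shall use the following classical fact:
\begin{itemize}
\item[$(*)$] Let a ring with an automorphism $\sigma$ contain a $\sigma$-stable field $L$. Then $\sigma$-fixed elements which are linearly independent over the fixed field $L^\sigma$ are linearly independent over $L$.
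\end{itemize}
To see this, take a shortest relation, scale one coefficient to $1$, apply $\sigma$ and subtract.

The first lemma is the torsor property of Picard--Vessiot theory \cite{vdPS,HS08}, in the form that we need.

\begin{lemma}\label{lem:torsor}
Let $L$ be a field with an automorphism $\sigma$ and a commuting derivation $\partial$. Let $k=L^\sigma$, and let $F\supset k$ be a subfield stable under $\sigma^{\pm1}$ and $\partial$. Let $Y\in\GL_\nu(L)$ satisfy $\sigma Y=BY$ with $B\in\GL_\nu(F)$, and put $R=F\{Y,1/\det Y\}$. There exist a differential $k$-algebra $H$ and $Z\in\GL_\nu(H)$ with the following properties, for every differential ring $\Sigma$.
\begin{enumerate}
\item[(a)] If differential morphisms $\varphi_1,\varphi_2\colon R\to\Sigma$ agree on $F$, then some differential morphism $H\to\Sigma$ agrees with them on $k$ and sends $Z$ to $\varphi_1(Y)^{-1}\varphi_2(Y)$.
\item[(b)] If differential morphisms $\varphi\colon R\to\Sigma$ and $\chi\colon H\to\Sigma$ agree on $k$, then some differential morphism $R\to\Sigma$ agrees with $\varphi$ on $F$ and sends $Y$ to $\varphi(Y)\chi(Z)$.
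\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $Z=(Y^{-1}\otimes1)(1\otimes Y)$ over $R\otimes_FR$ is fixed by $\sigma\otimes\sigma$. So is every element of $H=k\{Z,1/\det Z\}\subset R\otimes_FR$. Consider the differential morphism
\begin{equation*}
\mu\colon R\otimes_kH\to R\otimes_FR,\qquad r\otimes z\mapsto(r\otimes1)z.
\end{equation*}
It is surjective because $1\otimes Y=(Y\otimes1)Z$. It is injective by $(*)$, applied in $L\otimes_FR$. For (a), restrict $\varphi_1\otimes\varphi_2$ to $H$. For (b), take $r\mapsto(\varphi\otimes\chi)(\mu^{-1}(1\otimes r))$.
\end{proof}

Let $\eta$ be differentially algebraic over the fraction field of a differential domain $\mathcal B$. Choose a nonzero $P\in\mathcal B\{X\}$ with $P(\eta)=0$, of least order $r$ and then of least degree in $X^{(r)}$. By minimality, the \emph{separant} $s_\eta=\frac{\partial P}{\partial X^{(r)}}(\eta)$ is nonzero. The second lemma is the differential Chevalley theorem of Kac \cite{Kac}.

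\begin{lemma}\label{lem:chevalley}
Let $\mathcal B\subset\mathcal R$ be differential domains, with $\mathcal R$ finitely generated as a differential $\mathcal B$-algebra. Let $\Omega$ be an algebraically closed field and let $0\neq s\in\mathcal R$. There exists $0\neq e\in\mathcal B$ such that every ring morphism $\mathcal B\to\Omega$ not vanishing at $e$ extends to a ring morphism $\mathcal R\to\Omega$ not vanishing at $s$.
\end{lemma}

\begin{proof}
By induction we may assume $\mathcal R=\mathcal B\{\eta\}$. If $\eta$ is differentially transcendental, then $\mathcal R$ is a polynomial ring over $\mathcal B$, and we take for $e$ a nonzero coefficient of $s$. Otherwise, differentiating $P(\eta)=0$ gives $\mathcal R[1/s_\eta]=\mathcal B[\eta,\ldots,\eta^{(r)},1/s_\eta]$. This algebra is finitely generated, and the usual statement \cite[Proposition~5.23]{AM} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:holder}}
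Let $a+h\Z$ be the orbit of the statement. Let $\sigma\by=A\by$ and $\sigma\by_i=A_i\by_i$ be the minimal systems of $f$ and $g_i$, of sizes $n$ and $n_i$. Suppose that the conclusion fails. Then $f$ is differentially algebraic over a differential field $L_1$ generated by $K$, the entries of the $\by_i$, and finitely many elements of $C_h$. Since $\sigma(L_1)=L_1$, all entries of $\by$ are differentially algebraic over $L_1$. We shall show that the orbit is apparent for $f$.

\medskip
\noindent\textit{Step 1: from one solution to a fundamental matrix.}
Put $L_0=L_1\langle\by\rangle$ and $\nu=n+n_1+\cdots+n_m$. Let $T$ be the tensor product over $K$ of $\nu$ copies of $L_0$. It is a reduced ring, on which $\sigma$ and $\partial$ act and commute.

This ring has finitely many minimal primes. Indeed, a differential transcendence basis of $L_0$ over $K$ generates a purely transcendental extension $K_0$ of $K$, over which $L_0$ is finitely generated as a field. The ring $T$ is free over the domain $K_0^{\otimes\nu}$. It therefore embeds in its localization at the nonzero elements of that domain, and this localization is Noetherian.

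Split the $\nu$ factors into groups of sizes $n,n_1,\ldots,n_m$. Let $Y_1$ be the square matrix whose columns are the copies of $\by$ in the first group. Build square matrices from $\by_1,\ldots,\by_m$ and the other groups in the same way, and let $Y_2$ be their block diagonal sum. Set $Y=\mathrm{diag}(Y_1,Y_2)$. The determinant of each block is the antisymmetrized tensor product of $K$-linearly independent elements, so it is nonzero. The blocks involve disjoint factors, hence $\det Y\neq0$.

Choose a minimal prime $\mathfrak p$ of $T$ with $\det Y\notin\mathfrak p$. Like every minimal prime of a reduced ring, it is stable under $\partial$. It is also fixed by a power of $\sigma$. We replace $h$ by the corresponding multiple, and $A,A_i$ by the matrices of the iterated systems. This only restricts the connection matrices to a subsequence. Now $\sigma$ and $\partial$ act on the fraction field $L$ of $T/\mathfrak p$, and
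\begin{equation*}
Y\in\GL_\nu(L),\qquad\sigma Y=BY,\qquad B=\mathrm{diag}(A,A_1,\ldots,A_m).
\end{equation*}

Let $k=L^\sigma$ and $F=Kk\subset L$. Each copy of the field $L_0$ embeds in $L$. The copies of our periodic functions lie in $k$. Each copy of $\by_i$ solves the system with matrix $A_i$, so it is a $k$-linear combination of the columns of the corresponding block of $Y_2$. Thus every copy of $L_1$ lies in $F\langle Y_2\rangle$. It follows that \emph{the entries of $Y_1$ are differentially algebraic over $F\langle Y_2\rangle$}.

\medskip
\noindent\textit{Step 2: local expansions.}
By $(*)$, $F$ is the fraction field of $K\otimes_\C k$. Let $\kb$ be an algebraic closure of $k$, and let $\delta$ be the extension of $\partial|_k$ to $\kb$. We let $\delta$ act coefficientwise on $\kb((u))$, and we equip this field with the derivation
\begin{equation*}
D=\frac{d}{du}+\delta.
\end{equation*}
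If a series has a pole of order $\ell\geq1$, its image under $D$ has a pole of order exactly $\ell+1$.

For $b\in\C$, the map $g\otimes c\mapsto c\,g(b+u)$ is injective on $K\otimes_\C k$. It extends to a differential morphism $j_b\colon F\to\kb((u))$, and $j_b\circ\sigma=j_{b+h}$. For a nonzero $e\in K\otimes_\C k$, the series $j_b(e)$ is a unit of $\kb[[u]]$ for all but finitely many $b\in a+h\Z$. This follows from Assumption~\ref{ass}, on writing $e=\sum e_l\otimes c_l$ with the $c_l$ linearly independent over $\C$.

\medskip
\noindent\textit{Step 3: power series solutions far along the orbit.}
Choose finitely many generators of the differential field $K$, and let $\mathcal B\subset K\otimes_\C k$ be the differential $k$-algebra which they generate. Its fraction field is $F$. Put
\begin{equation*}
\mathcal R=\mathcal B\{Y,1/\det Y\}\subset R=F\{Y,1/\det Y\}.
\end{equation*}
For each entry $\eta$ of $Y_1$, choose a minimal equation $P_\eta(\eta)=0$ with coefficients in $\mathcal B\{Y_2\}$. Let $s\in\mathcal R$ be the product of the separants $s_\eta$, and let $e\in\mathcal B$ be given by Lemma~\ref{lem:chevalley}.

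For all but finitely many $b\in a+h\Z$, we have $j_b(\mathcal B)\subset\kb[[u]]$ and $j_b(e)$ is a unit. For such $b$, the constant term of $j_b$ extends to a ring morphism $\psi\colon\mathcal R\to\kb$ with $\psi(s)\neq0$. Consider its twisted Taylor morphism (compare \cite{LST})
\begin{equation*}
\varphi_b(r)=e^{-u\delta}\Bigl(\sum_{i\geq0}\psi(\partial^ir)\frac{u^i}{i!}\Bigr).
\end{equation*}
The operator $e^{-u\delta}$ is a ring automorphism of $\kb[[u]]$, and $D\circ e^{-u\delta}=e^{-u\delta}\circ\frac{d}{du}$. Hence $\varphi_b\colon\mathcal R\to\kb[[u]]$ is a differential morphism. It is the identity on $k$, and it sends each generator $g$ of $K$ to $g(b+u)$. So it agrees with $j_b$ on $\mathcal B$, and extends to a differential morphism $\varphi_b\colon R\to\kb((u))$ equal to $j_b$ on $F$. By construction,
\begin{equation}\label{eq:integral}
\varphi_b(\mathcal R)\subset\kb[[u]],\qquad\varphi_b(Y)\in\GL_\nu(\kb[[u]]),\qquad\varphi_b(s_\eta)\in\kb[[u]]^\times.
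\end{equation}

\medskip
\noindent\textit{Step 4: a tangent vector.}
Fix a large $N$, and put
\begin{equation*}
\varphi_+=\varphi_{a+Nh},\qquad\varphi_-=\varphi_{a-Nh}\circ\sigma^{2N}.
\end{equation*}
These differential morphisms $R\to\kb((u))$ both restrict to $j_{a+Nh}$ on $F$. With $U=\varphi_+(Y)$, define
\begin{equation}\label{eq:gamma}
\gamma=\varphi_+(Y)^{-1}\varphi_-(Y)=U^{-1}\,\mathrm{diag}(\Gamma_N,\Gamma_N^*)\,\varphi_{a-Nh}(Y).
\end{equation}
Here $\Gamma_N$ is the connection matrix of $f$, and $\Gamma^*_N$ gathers those of the $g_i$. Let a prime denote $d/du$, and set $\xi=\gamma'\gamma^{-1}$. The matrices $U,\gamma,\xi$ are block diagonal like $Y$, and we number their blocks $1$ and $2$. Since the orbit is apparent for the $g_i$, the blocks $\gamma_2^{\pm1}$ have no pole. Hence $\xi_2$ has no pole.

Let $\Sigma=\kb((u))[\varepsilon]$, with $\varepsilon^2=0$ and $D\varepsilon=0$. The map $z\mapsto z+\varepsilon z'$ is a differential morphism $\kb((u))\to\Sigma$ which fixes $k$. By Lemma~\ref{lem:torsor}(a), there are differential morphisms $H\to\kb((u))$ sending $Z$ to $\gamma$ and to $\gamma^{-1}$. Composing the first with $z\mapsto z+\varepsilon z'$ gives one which sends $Z$ to $\gamma+\varepsilon\gamma'$. Starting from $\varphi_+$ and applying Lemma~\ref{lem:torsor}(b) twice, we obtain a differential morphism $R\to\Sigma$ which agrees with $\varphi_+$ on $F$ and sends $Y$ to
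\begin{equation*}
U(\gamma+\varepsilon\gamma')\gamma^{-1}=U+\varepsilon\,U\xi.
\end{equation*}
This morphism has the form $\varphi_++\varepsilon\Delta$, where the additive map $\Delta\colon R\to\kb((u))$ satisfies
\begin{equation*}
\Delta(r_1r_2)=\varphi_+(r_1)\Delta(r_2)+\varphi_+(r_2)\Delta(r_1),\quad\Delta\circ\partial=D\circ\Delta,\quad\Delta(F)=0,\quad\Delta(Y)=U\xi.
\end{equation*}

\medskip
\noindent\textit{Step 5: conclusion.}
Since $\Delta(Y_2)=U_2\xi_2$ has no pole, these rules and \eqref{eq:integral} give $\Delta(\mathcal B\{Y_2\})\subset\kb[[u]]$. Let $\eta$ be an entry of $Y_1$, and let $r$ be the order of $P_\eta$. Applying $\Delta$ to $P_\eta(\eta)=0$ yields
\begin{equation*}
\sum_{i=0}^r\varphi_+\Bigl(\frac{\partial P_\eta}{\partial X^{(i)}}(\eta)\Bigr)D^i\Delta(\eta)\in\kb[[u]].
\end{equation*}
By \eqref{eq:integral}, the coefficients in this sum have no pole, and the last one is a unit. If $\Delta(\eta)$ had a pole of order $\ell\geq1$, the sum would have a pole of order $\ell+r$. Therefore $\Delta(Y_1)=U_1\xi_1$ has no pole, and neither has $\xi_1$.

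Now compare pole orders in
\begin{equation*}
\gamma_1'=\xi_1\gamma_1\quad\text{and}\quad(\gamma_1^{-1})'=-\gamma_1^{-1}\xi_1.
\end{equation*}
We find that $\gamma_1^{\pm1}$ have no pole. By \eqref{eq:integral} and \eqref{eq:gamma}, the same holds for $\Gamma_N^{\pm1}$. The orbit is thus apparent for $f$, a contradiction.\qed

\section{Necessary and sufficient conditions in the elliptic case}\label{sec:elliptic}

From here on, $K$ is the field of $\Lambda$-elliptic functions. The step $h$ is non-torsion in Sections~\ref{sec:class} and~\ref{sec:conseq}.

\subsection{Classification of the differentially algebraic solutions}\label{sec:class}
For $\eta\notin\R\omega_1$, let $\Theta(\omega_1,\eta)$ be the ring of $\omega_1$-periodic meromorphic functions which satisfy a linear recurrence of step $\eta$ with \emph{constant} coefficients.

This ring is classical. Let $\vartheta$ be an $\omega_1$-periodic Jacobi theta function for the periods $(\omega_1,\eta)$. Under $\omega\mapsto\omega+\eta$, the function $\vartheta'/\vartheta$ increases by a nonzero constant. The quotient $\vartheta(\omega-c)/\vartheta(\omega)$ is multiplied by a constant, which takes every nonzero value as $c$ varies. By Jordan decomposition, $\Theta(\omega_1,\eta)$ therefore consists of the finite sums of functions
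\begin{equation}\label{eq:theta}
g(\omega)\,\frac{\vartheta(\omega-c)}{\vartheta(\omega)}\Bigl(\frac{\vartheta'(\omega)}{\vartheta(\omega)}\Bigr)^j,\qquad g\text{ an $(\omega_1,\eta)$-elliptic function},\ c\in\C,\ j\geq0.
\end{equation}
All of them are differentially algebraic.

\begin{theo}\label{thm:general}
Let $f\neq0$ be a meromorphic solution of \eqref{eq:main}. The following are equivalent:
\begin{enumerate}
\item[(i)] $f$ is differentially algebraic over $C_h$;
\item[(ii)] $f$ has no singular orbit;
\item[(iii)] $f$ is a finite sum of terms $g(\omega)\,\omega^je^{\kappa\omega}c(\omega)$, with $g\in\Theta(\omega_1,\omega_2)$, $j\geq0$, $\kappa\in\C$ and $c\in C_h$.
\end{enumerate}
Moreover, $f$ is differentially algebraic over $\C$ if and only if {\rm(iii)} holds with functions $c$ that are differentially algebraic over $\C$.
\end{theo}

\begin{theo}\label{thm:periodic}
Assume in addition that $f$ is $\omega_1$-periodic and that $h\notin\R\omega_1$. The following are equivalent:
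\begin{enumerate}
\item[(i)] $f$ is differentially algebraic;
\item[(ii)] $f$ has no singular orbit;
\item[(iii)] $f$ is a finite sum of products $g\widetilde g$, with $g\in\Theta(\omega_1,\omega_2)$ and $\widetilde g\in\Theta(\omega_1,h)$;
\item[(iv)] $f$ has no one-sided progression of poles;
\item[(v)] the number of poles of $f$ in the parallelogram $[0,1)\omega_1+[m,m+1)\omega_2$ is bounded as $m$ runs over $\Z$.
\end{enumerate}
\end{theo}

Both results rest on a normal form, which we obtain from a vector bundle. Vector bundles play a similar role in the isogeny case \cite{dS,dSHR}. We use two classical facts on holomorphic vector bundles over a compact Riemann surface.
\begin{itemize}
\item The indecomposable summands of a bundle are unique up to order and isomorphism \cite{At56}.
\item If they all have degree zero, the bundle comes from a representation of the fundamental group (Weil's theorem, see \cite{At57}).
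\end{itemize}

\begin{propo}\label{prop:normal}
Assume that $f$ has no singular orbit, and let \eqref{eq:system} be its minimal system. There exist $G\in\GL_n(\mer(\C))$ and commuting matrices $C,A_0\in\GL_n(\C)$ such that
\begin{equation*}
G(\omega+\omega_1)=G(\omega),\qquad G(\omega+\omega_2)=G(\omega)C,\qquad AG=\sigma(G)A_0.
\end{equation*}
\end{propo}

\begin{proof}
Let $\mathcal O$ be the ring of convergent power series in $u$. For $b\in\C$, the $\mathcal O$-module
\begin{equation*}
\mathcal L_b=A(b-h+u)\cdots A(b-Nh+u)\,\mathcal O^n
\end{equation*}
does not depend on the large integer $N$. It depends only on $b$ modulo $\Lambda$, and $A(b+u)\mathcal L_b=\mathcal L_{b+h}$.

We have $\mathcal L_b=\mathcal O^n$ on the orbits which contain no pole of $A^{\pm1}$. Finitely many orbits remain modulo $\Lambda$. On each of them, $\mathcal L_{a-Nh}=\mathcal O^n$ for large $N$. Since the orbit is apparent, we also have $\mathcal L_{a+Nh}=\Gamma_N\mathcal O^n=\mathcal O^n$. Thus $\mathcal L_b=\mathcal O^n$ outside a finite subset of $\C/\Lambda$.

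Consequently, the local meromorphic vectors on $\C/\Lambda$ whose germs lie in the $\mathcal L_b$ are the sections of a vector bundle $\mathcal E$. If $\tau$ denotes translation by $h$, multiplication by $A$ is an isomorphism $\mathcal E\to\tau^*\mathcal E$.

A power $\tau^\ell$ therefore fixes the isomorphism class of each indecomposable summand of $\mathcal E$, and that of its determinant. A line bundle of degree $d$ is fixed by $\tau^\ell$ only if $d\ell h\in\Lambda$, which forces $d=0$. So Weil's theorem applies. A basis of flat sections over $\C$ forms a matrix $G\in\GL_n(\mer(\C))$ with
\begin{equation}\label{eq:frame}
G(b+u)\,\mathcal O^n=\mathcal L_b\quad\text{for all }b\in\C,
\end{equation}
and $G(\omega+\omega_i)=G(\omega)C_i$ for commuting constant matrices $C_1,C_2$.

Choose a logarithm $M$ of $C_1$ which commutes with $C_2$, and replace $G$ by $Ge^{-\omega M/\omega_1}$. Then $G$ is $\omega_1$-periodic, and $G(\omega+\omega_2)=G(\omega)C$ for a constant matrix $C$. Put $z=e^{2\pi i\omega/\omega_1}$ and $p=e^{2\pi i\omega_2/\omega_1}$. Multiplying $G$ on the right by suitable powers of $z$ on the generalized eigenspaces of $C$, we may assume that no ratio of eigenvalues of $C$ equals $p^m$ with $m\neq0$. These changes preserve \eqref{eq:frame}.

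By \eqref{eq:frame}, the matrix $A_0=\sigma(G)^{-1}AG$ is entire. It is $\omega_1$-periodic and satisfies $A_0(\omega+\omega_2)=C^{-1}A_0(\omega)C$. Hence the coefficient $X$ of $z^m$ in its Fourier series satisfies $p^mX=C^{-1}XC$. This gives $X=0$ for $m\neq0$. So $A_0$ is constant and commutes with $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Theorem~\ref{thm:holder} gives (i)$\Rightarrow$(ii), and (iii)$\Rightarrow$(i) is clear. Assume (ii). The vector $\mathbf w=G^{-1}\by$ satisfies $\sigma\mathbf w=A_0\mathbf w$. If $M$ is a logarithm of $A_0$, then $\mathbf c=e^{-\omega M/h}\mathbf w$ is $h$-periodic. The entries of $G$ lie in $\Theta(\omega_1,\omega_2)$, so the identity $\by=Ge^{\omega M/h}\mathbf c$ gives (iii). It also shows that the entries of $\mathbf c$ are differentially algebraic over $\C$ when $f$ is. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
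The vector $\mathbf w$ above is now $\omega_1$-periodic, so its entries lie in $\Theta(\omega_1,h)$. Hence (i), (ii) and (iii) are equivalent. Lemma~\ref{lem:poles} gives (ii)$\Rightarrow$(iv), and \eqref{eq:theta} gives (iii)$\Rightarrow$(v). It remains to show that (iv) and (v) both fail when an orbit $a+h\Z$ is singular.

Fix $N$ such that $A^{\pm1}$ are holomorphic at $a+jh$ for $|j|\geq N$. One of $\Gamma_N^{\pm1}$ has a pole. We treat the case of $\Gamma_N$; in the other case, exchange the two directions of the orbit.

Let $W(\omega)$ be the matrix with columns $\by(\omega+l\omega_2)$, for $0\leq l<n$. It satisfies $\sigma W=AW$. The entries of $\by$ are linearly independent over $K$, and $K$ is the fixed field of the shift by $\omega_2$ among $\omega_1$-periodic functions. So the Casorati determinant $\det W$ is not identically zero.

Write $a_{m,j}=a+m\omega_2+jh$. These points are pairwise distinct modulo $\omega_1$. Choose a closed strip parallel to $\R\omega_1$ which meets every orbit, and integers $j(m)$ such that $a_{m,j(m)}$ lies in it. The matrices $W^{\pm1}$ have finitely many poles in the strip modulo $\omega_1$. So they are holomorphic at $a_{m,j(m)}$ for large $|m|$. Moreover, $j(m)\to-\infty$ as $m$ tends to one of $\pm\infty$.

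Using $\sigma W=AW$, we find infinitely many $m$ such that $W^{\pm1}$ are holomorphic at $a_{m,j}$ for all $j\leq-N$. For these $m$, the matrix $W(a_{m,N}+u)=\Gamma_N(u)W(a_{m,-N}+u)$ has a pole, and so has one of its columns. We thus obtain infinitely many integers $m'$ for which $\by$ is holomorphic at $a_{m',j}$ for all $j\leq-N$, and has a pole at $a_{m',j}$ for all $j\geq N$.

On each of these orbits, $f$ has a one-sided progression of poles, so (iv) fails. More precisely, $f$ has a pole among any $n$ consecutive points $a_{m',j}$ with $j\geq N$. Given $r$ such orbits, a strip parallel to $\R\omega_1$, of width $n|h|$ and far enough in the direction of $h$, contains $r$ poles distinct modulo $\omega_1$. As $r$ is arbitrary, (v) fails.
\end{proof}

\subsection{Differential independence and the elliptic hypergeometric equation}\label{sec:conseq}
Functions are \emph{differentially independent} if they and all their derivatives are algebraically independent.

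\begin{coro}\label{cor:indep}
\leavevmode
\begin{enumerate}
\item[(a)] Let $f$ be a meromorphic solution of \eqref{eq:main} which is not of the form {\rm(iii)} of Theorem~\ref{thm:general}. If $c_1,\ldots,c_r\in\C$ are distinct modulo $\Q\Lambda+\Q h$, the functions $f(\omega+c_i)$ are differentially independent over $C_h$.
\item[(b)] For $1\leq i\leq r$, let $f_i$ be such a solution for a lattice $\Lambda_i$ and a step $h_i$. Assume that $h_1,\ldots,h_i$ are $\Z$-linearly independent modulo $\Lambda_i$, for each $i$. Then $f_1,\ldots,f_r$ are differentially independent over $\C$.
\end{enumerate}
\end{coro}

\begin{proof}
(a) The union $\mathcal S$ of the singular orbits of $f$ is a nonempty finite union of cosets of $\Lambda+h\Z$. The corresponding set for $f(\omega+c)$ is $\mathcal S-c$. Choose a total group order on the $\Q$-vector space $\C/(\Q\Lambda+\Q h)$. Number the $c_i$ increasingly, and take $a\in\mathcal S$ with least image. The orbit of $a-c_i$ is singular for $f(\omega+c_i)$, and apparent for $f(\omega+c_j)$ when $j<i$. Apply Theorem~\ref{thm:holder} for each $i$.

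(b) The case $r=1$ follows from (a). By induction, it suffices to exclude that $f_r$ is differentially algebraic over $\C\langle f_1,\ldots,f_{r-1}\rangle$. Suppose that it is, and translate by the $N^{r-1}$ numbers $\sum_{j<r}m_jh_j$ with $0\leq m_j<N$. By (a), the translates of $f_r$ have differential transcendence degree $N^{r-1}$. For $j<r$, the equation of $f_j$ expresses its translates through $O(N^{r-2})$ of them, with elliptic coefficients. Hence $N^{r-1}=O(N^{r-2})$, which is absurd.
\end{proof}

The next statement reduces the existence of a differentially algebraic solution to that of an elliptic function of the second kind, in the sense of Hermite.

\begin{coro}\label{cor:hermite}
Equation \eqref{eq:main} has a nonzero differentially algebraic meromorphic solution if and only if it has a nonzero meromorphic solution $\widehat f$ such that $\widehat f(\omega+\omega_i)/\widehat f(\omega)$ is constant for $i=1,2$.
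\end{coro}

\begin{proof}
The logarithmic derivative of such an $\widehat f$ is elliptic, so $\widehat f$ is differentially algebraic. Conversely, let $f\neq0$ be a differentially algebraic solution, and apply Proposition~\ref{prop:normal}. Let $\mathbf e$ be a common eigenvector of $C$ and $A_0$, with $A_0\mathbf e=e^{\kappa h}\mathbf e$. Then $e^{\kappa\omega}G\mathbf e$ solves the companion system \eqref{eq:system}. Its first entry $\widehat f$ is nonzero and solves the minimal equation of $f$. By Euclidean division of operators, it solves \eqref{eq:main}.
\end{proof}

Let $0<|p|<1$, and let $q\in\C^*$ have no positive power in $p^\Z$. Put $\theta(z)=\prod_{i\geq0}(1-p^iz)(1-p^{i+1}/z)$. For parameters with $\varepsilon_1\cdots\varepsilon_8=p^2q^2$, consider the equation
\begin{equation}\label{eq:hyper}
V(z)\bigl(f(qz)-f(z)\bigr)+V(1/z)\bigl(f(z/q)-f(z)\bigr)+Ef(z)=0,\qquad V(z)=\frac{\prod_{j=1}^8\theta(\varepsilon_jz)}{\theta(z^2)\theta(qz^2)},
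\end{equation}
where $E\in\C$. We have $V(pz)=V(z)$, so \eqref{eq:hyper} takes the form \eqref{eq:main} when $z=e^{2\pi i\omega}$. Spiridonov's elliptic hypergeometric equation is the case $\varepsilon_8=q\varepsilon_7$ and $E=\prod_{j\leq6}\theta(\varepsilon_j\varepsilon_8/q)$, see \cite{Spi,ADR}.

\begin{theo}\label{thm:hyper}
Assume that $E\neq0$, and that $\varepsilon_i\varepsilon_j\notin q^mp^\Z$ for all $i\leq j$ and $m\geq1$. Then every nonzero solution of \eqref{eq:hyper} which is meromorphic on $\C^*$ is differentially transcendental.
\end{theo}

In the hypergeometric case, the second hypothesis implies the first. It cannot be dropped: for instance, constants are solutions when $\varepsilon_6\varepsilon_8=q$.

\begin{proof}
Suppose not, and take $\widehat f$ as in Corollary~\ref{cor:hermite}. It has finitely many poles on each orbit. Suppose that an orbit contains a pole. In the variable $z$, let $z_-$ be the first one and $z_+=q^mz_-$ the last one, with $m\geq0$.

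Solve \eqref{eq:hyper} for $\widehat f(z/q)$ near $\alpha=qz_+$. We see that $1/V(1/z)$ or $V(z)/V(1/z)$ has a pole at $\alpha$. Since $\theta(z^{-2})=-z^{-2}\theta(z^2)$, this means that $\alpha\equiv\varepsilon_j$ for some $j$, or that $\alpha^2\equiv q^{-1}$, modulo $p^\Z$. By the symmetry $z\mapsto1/z$, the same alternative holds for $\beta=q/z_-$. As $\alpha\beta=q^{m+2}$, we get one of
\begin{equation*}
\varepsilon_i\varepsilon_j\equiv q^{m+2},\qquad\varepsilon_j^2\equiv q^{2m+5},\qquad q^{2m+6}\equiv1.
\end{equation*}
All three are excluded, so $\widehat f$ is entire.

An entire function which is multiplied by constants under $\Lambda$ is a multiple of an exponential. Hence $(\lambda-1)V(z)+(\lambda^{-1}-1)V(1/z)+E=0$ for some $\lambda\in\C^*$. At a point where $qz^2=1$, the function $V(z)$ has a pole and $V(1/z)$ has none. So $\lambda=1$ and $E=0$, a contradiction.
\end{proof}

\subsection{Torsion steps}

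\begin{propo}\label{prop:torsion}
Assume that $h\notin\R\omega_1$ and that $\ell h\in\Lambda$ for some $\ell\geq1$. Then every $\omega_1$-periodic meromorphic solution $f$ of \eqref{eq:main} is differentially algebraic.
\end{propo}

\begin{proof}
Let $\rho=\sigma^\ell$ act on the field of $\omega_1$-periodic meromorphic functions. Its fixed field is the field $K'\supset K$ of $(\omega_1,\ell h)$-elliptic functions, and $\rho$ is $K'$-linear. We have $P(\rho)f=0$ for a nonzero $P\in K'[X]$ of degree at most $n$.

If $P_1(\rho)g=0$ with $P_1\in K'[X]$, differentiating and applying $P_1(\rho)$ again gives $P_1(\rho)^2\partial g=0$. Hence $1,f,\partial f,\ldots,\partial^{n+1}f$ lie in a finite-dimensional $\rho$-stable $K'$-space $\mathcal V$, on which each eigenvalue of $\rho$ is $1$ or a root of $P$.

On the $d$-th symmetric power of $\mathcal V$, the map $\rho$ has at most $(d+1)^n$ eigenvalues, and its Jordan blocks have size at most $d\dim\mathcal V$. So the monomials of degree at most $d$ in $f,\ldots,\partial^{n+1}f$ satisfy a common recurrence over $K'$ of order $O(d^{n+1})$. The $K'$-dimension of the space of solutions of a recurrence is at most its order. There are $\binom{d+n+2}{n+2}$ monomials, so they are linearly dependent over $K'$ for large $d$.
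\end{proof}

\section{Quadrant walks with matrix-valued boundary rules}\label{sec:walks}

\subsection{Functional equation}
Take weights $d_{i,j}\geq0$ on $\{0,\pm1\}^2$, with sum $1$ and support contained in no closed half-plane bounded by a line through the origin. Put $S(x,y)=\sum d_{i,j}x^iy^j$.

A walker moves in $\Z_{\geq0}^2$ and has one of $n$ colours. Off the axes, it keeps its colour and takes the step $(i,j)$ with weight $d_{i,j}$. On the positive horizontal half-axis, on the positive vertical half-axis and at the origin, it follows $n\times n$ matrices $S_1$, $S_2$ and $S_0$, respectively. The coefficient of $x^iy^j$ in the entry $(c,c')$ is the weight of a jump $(i,j)$ with change of colour from $c$ to $c'$. We only ask that the entries of $xS_1$, $yS_2$ and $S_0$ be polynomials with nonnegative coefficients.

The walks of \cite{DR} are the case $n=1$ in which the $S_i$ are obtained from $S$ by deleting the forbidden steps. With more colours, the successive contacts with the axes may be weighted by any finite automaton.

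Fix $t\in(0,1)$ such that all row sums of the matrices $tS_i(1,1)$ are less than $1$. The walker starts at $(i_0,j_0)$ with colour $1$, and we put $v=(1,0,\ldots,0)$. Let $Q(x,y)$ be the row vector whose $c$-th entry is the weighted sum of $x^iy^jt^k$ over the walks of length $k$ ending at $(i,j)$ with colour $c$. It converges for $|x|,|y|\leq1$. Removing the last step of a walk gives
\begin{equation*}
(1-tS)Q(x,y)=x^{i_0}y^{j_0}v+tQ(x,0)(S_1-SI)+tQ(0,y)(S_2-SI)+tQ(0,0)(SI-S_1-S_2+S_0).
\end{equation*}
Put $H_1=I-tS_1$, $H_2=I-tS_2$ and $H_0=I-tS_1-tS_2+tS_0$. On the kernel curve $tS=1$, for $0<|x|,|y|<1$, we obtain
\begin{equation}\label{eq:curve}
Q(x,0)H_1+Q(0,y)H_2=w,\qquad\text{where }w=x^{i_0}y^{j_0}v+Q(0,0)H_0.
\end{equation}

By convexity, the equation $tS(1,y)=1$ has two roots $0<y_-<1<y_+$. The row sums of $tS_1(1,y_-)$ are less than $1$, so $H_1(1,y_-)$ has an inverse with nonnegative entries. In particular, $\det H_1$ does not vanish identically on the curve. The same holds for $\det H_2$.

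\subsection{Analytic continuation}
We use the following facts from \cite[Sections~1 and~2]{DR}, which concern $S$ only.
\begin{itemize}
\item The kernel curve is an elliptic curve $\C/\Lambda$, with $\omega_1$ purely imaginary and $\omega_2>0$. The coordinates $x(\omega)$ and $y(\omega)$ are elliptic functions of order two. They satisfy $x(-\omega)=x(\omega)$ and $y(\omega_3-\omega)=y(\omega)$, for some $\omega_3\in(0,\omega_2)$.
\item The \emph{group of the walk} on the curve is generated by these two involutions. It is finite if and only if $\omega_3/\omega_2\in\Q$.
\item There are disjoint $\omega_1$-periodic paths $\Gamma_x^+,\Gamma_y^-,\Gamma_x^-,\Gamma_y^+$, in this order from left to right. We have $|x|<1$ on the strip $\mathcal D_x$ between the $\Gamma_x^\pm$, and $|y|<1$ on the strip $\mathcal D_y$ between the $\Gamma_y^\pm$.
\item The map $\iota_1(\omega)=\omega_2-\omega$ preserves $\mathcal D_x$ and exchanges its two sides. The map $\iota_2(\omega)=\omega_2+\omega_3-\omega$ does the same for $\mathcal D_y$.
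\end{itemize}
We take $h=\omega_3$. The next proof follows the continuation argument of \cite{FIM,KR,DR}.

\begin{propo}\label{prop:cont}
The vectors $r_x(\omega)=Q(x(\omega),0)$ on $\mathcal D_x$ and $r_y(\omega)=Q(0,y(\omega))$ on $\mathcal D_y$ extend to $\omega_1$-periodic meromorphic vectors on $\C$. With $J=H_2H_1^{-1}$, they satisfy $r_x=wH_1^{-1}-r_yJ$ and
\begin{equation}\label{eq:rec}
r_y(\omega+\omega_3)J(-\omega)=r_y(\omega)J(\omega)+(wH_1^{-1})(-\omega)-(wH_1^{-1})(\omega).
\end{equation}
In particular, every linear combination of their entries is a solution over $K$.
\end{propo}

\begin{proof}
Equation \eqref{eq:curve} holds on $\mathcal D_x\cap\mathcal D_y$. It extends both vectors meromorphically to $\mathcal D=\mathcal D_x\cup\mathcal D_y$. For $\omega\in\iota_1(\mathcal D_x\cap\mathcal D_y)$ we have $r_x(\omega)=r_x(\iota_1\omega)$ and $r_y(\iota_1\omega)=r_y(\iota_2\iota_1\omega)=r_y(\omega+\omega_3)$. This gives \eqref{eq:rec} on that open set.

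The paths $\Gamma_x^++\omega_3=\iota_2(\Gamma_x^-)$ and $\Gamma_y^+-\omega_3=\iota_1(\Gamma_y^-)$ lie in $\mathcal D$. So $\mathcal D\cap(\mathcal D-\omega_3)$ is a connected strip, and \eqref{eq:rec} holds on all of it. This relation then extends $r_y$, one translate at a time, to $\bigcup_{l\in\Z}(\mathcal D+l\omega_3)=\C$. Finally, $1$ and the entries of $r_y$ span a $\sigma$-stable $K$-space, which contains the entries of $r_x$.
\end{proof}

\subsection{Differential nature of the generating functions}
The function $x(\omega)$ and its local inverses are differentially algebraic. So an entry of $Q(x,0)$ is differentially algebraic if and only if the corresponding entry of $r_x$ is, see \cite[Lemmas~6.3 and~6.4]{DHRS}. The same holds for $Q(0,y)$ and $r_y$.

\begin{theo}\label{thm:walks}
The following holds for any number of colours and any boundary rules.
\begin{enumerate}
\item[(a)] If the group is finite, all entries of $Q(x,0)$ and $Q(0,y)$ are differentially algebraic.
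\item[(b)] If the group is infinite, a nonzero entry is differentially algebraic if and only if its continuation satisfies the equivalent conditions of Theorem~\ref{thm:periodic} with $h=\omega_3$.
\item[(c)] Let the group be infinite, and fix $j_0\geq1$. For all but finitely many $i_0$, both $Q(x,0)$ and $Q(0,y)$ have a differentially transcendental entry.
\end{enumerate}
In particular, the group is finite if and only if these series are differentially algebraic for every starting point.
\end{theo}

The formulas of \cite{BBMR} for the decoupled models involve elliptic functions for the two pairs of periods $(\omega_1,\omega_2)$ and $(\omega_1,\omega_3)$. By (b), every differentially algebraic case with an infinite group has such a formula, once the theta quotients \eqref{eq:theta} are allowed.

\begin{proof}
Parts (a) and (b) follow from Proposition~\ref{prop:cont}, together with Proposition~\ref{prop:torsion} and Theorem~\ref{thm:periodic}. For (c), write \eqref{eq:rec} as
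\begin{equation}\label{eq:rec2}
r_y(\omega+\omega_3)=r_y(\omega)M(\omega)+x(\omega)^{i_0}\beta(\omega)+Q(0,0)M_0(\omega).
\end{equation}
Here $M$, $M_0$ and $\beta$ are elliptic and independent of $i_0$, the matrix $M$ is invertible, and
\begin{equation*}
\beta(\omega)=\bigl(g(-\omega)-g(\omega)\bigr)J(-\omega)^{-1},\qquad g=y^{j_0}vH_1^{-1}.
\end{equation*}

\noindent\textit{The vector $\beta$ is not zero.} Otherwise $g$ would take the same value $g_0$ at the two points $(1,y_\pm)$. The vector $g_0=y_-^{j_0}vH_1(1,y_-)^{-1}$ is nonnegative. We would then have, entry by entry,
\begin{equation*}
y_+^{j_0}v=g_0-tg_0S_1(1,y_+)\leq g_0-tg_0S_1(1,y_-)=y_-^{j_0}v,
\end{equation*}
which is false for $j_0\geq1$.

\smallskip
\noindent\textit{A bound on pole orders.} Since $J$ is invertible, $r_x$ has only differentially algebraic entries if and only if $r_y$ has. Suppose that this is the case for some $i_0$. Let $a$ be a pole of $x$. Fix $N$ such that $M^{\pm1}$, $M_0$, $\beta$ and $x$ are holomorphic at $a+j\omega_3$ for $|j|\geq N$. Put $a_{m,j}=a+m\omega_2+j\omega_3$.

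The vector $r_y$ has finitely many poles modulo $\omega_1$ in the strip $0\leq\operatorname{Re}\omega\leq\omega_3$. So for large $m$ it is holomorphic at a point $a_{m,j}$ of this strip, with $j\leq-N$. By \eqref{eq:rec2}, it is holomorphic at $a_{m,j}$ for all $j\leq-N$. By Theorem~\ref{thm:periodic}(iv), it is then holomorphic at $a_{m,j}$ for large $j$, hence also for $j=N$.

Now iterate \eqref{eq:rec2} from $a_{m,-N}+u$ to $a_{m,N}+u$. We find that the pole order of
\begin{equation}\label{eq:sum}
\sum_{j=-N}^{N-1}x(a+j\omega_3+u)^{i_0}\beta_j(u)
\end{equation}
is bounded independently of $i_0$. Here $\beta_j(u)$ is $\beta(a+j\omega_3+u)$ times a product of translates of $M$. It is nonzero and independent of $i_0$.

\smallskip
\noindent\textit{Conclusion.} The terms of \eqref{eq:sum} in which $x$ has no pole have bounded pole order. Since $x$ has order two, one or two terms remain. If only the term $j=0$ remains, then $i_0$ is bounded.

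Otherwise $x$ has simple poles at $a$ and at $a+j\omega_3$, for some $j\neq0$. The series $\varrho(u)=x(a+j\omega_3+u)/x(a+u)$ is a unit. It is not constant, since the finite set of poles of $x$ on $\C/\Lambda$ is not invariant under a non-torsion translation. Consider a nonzero entry of $\beta_j$. The bound on \eqref{eq:sum} gives
\begin{equation*}
\varrho^{i_0}\equiv\kappa\pmod{u^{i_0-c}},
\end{equation*}
where the Laurent series $\kappa$ and the integer $c$ do not depend on $i_0$. For $i_0>c$, the series $\kappa$ is a unit, and $i_0\varrho'/\varrho\equiv\kappa'/\kappa$ modulo $u^{i_0-c-1}$. Let $d$ be the valuation of $\varrho'/\varrho$. Comparing the coefficients of $u^d$ shows that at most one integer $i_0>c+d+1$ is possible.
\end{proof}

\end{document}
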